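\documentclass{amsart}
\usepackage{amsmath,amssymb}
\def\bH{\mathbb H} \def\bC{\mathbb C} \def\bR{\mathbb R}
\def\cA{\mathcal A} \def\cD{\mathcal D} \def\cS{\mathcal S} \def\cH{\mathcal H}
\def\gM{\mathfrak M} \def\gL{\mathfrak L}
\def\l{\lambda} \def\d{\delta} \def\z{\zeta} \def\wt{\widetilde}
\def\tr{\operatorname{tr}} \def\im{\operatorname{Im}} \def\ran{\operatorname{ran}}
\def\lay#1{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Uniqueness up to commutation]{Uniqueness up to commutation in the inverse problems for general canonical systems with possibly unequal deficiency indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

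\begin{abstract}
We determine when two canonical systems $Jy'=\l H(x)y$ have the same monodromy matrix or the same Weyl function. The dimension and the signature are arbitrary, and $H\geq 0$ is only assumed to be locally integrable. Two regular systems have the same monodromy matrix if and only if, after a homogeneous layer is attached to both, one Hamiltonian can be deformed into the other through nonnegative Hamiltonians with the same integral and with arbitrarily small total curvature. The curvature is the commutator of the two partial derivatives of the deformation. For limit point systems, the rectangular Schur class is the Hausdorff quotient of the space of Hamiltonians by one elementary operation, the transfer of a commuting component between adjacent layers. For real $2\times 2$ systems both criteria reduce to the uniqueness theorem of de Branges.
\end{abstract}
\maketitle

\section{Introduction}
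Let $\bH$ be a Hilbert space of dimension $n<\infty$ and let $J^*=J^{-1}=-J$. Put $j=iJ$ and denote by $p$ and $q$ the multiplicities of the eigenvalues $1$ and $-1$ of $j$. Consider the canonical system
\begin{equation}\label{1.1}
Jy'-B(x)y=\l\Delta(x)y,\qquad B=B^*,\quad \Delta\geq 0,
\end{equation}
with a regular left endpoint. Mogilevskii \cite{Mog} developed its extension theory without assuming that the system is definite or has equal deficiency indices. He obtained boundary relations with possibly rectangular Weyl functions, and the formulas
\begin{equation}\label{1.2}
N_+=p+\nu_{b+},\qquad N_-=q+\nu_{b-}.
\end{equation}
Here $N_\pm$ is the dimension of the space of square integrable solutions for $\l\in\bC_\pm$, and $\nu_{b\pm}$ are the indices of inertia of the boundary form at the right endpoint. Our subject is the inverse question: what do the boundary data of such a system determine?

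Standard changes of the unknown and of the variable bring \eqref{1.1} to the form
\begin{equation}\label{1.3}
y'=i\l jH(x)y,\qquad H(x)\geq0,\quad \tr H(x)=1,\quad 0\leq x<l\leq\infty .
\end{equation}
For $l<\infty$ the boundary data are the monodromy matrix $W_H(\l)$, which sends $y(0)$ to $y(l)$. In the limit point case they are the Weyl function $m_H(\l)$, a contractive $q\times p$ matrix function in $\bC_+$.

Potapov \cite{Pot} described the functions that occur as monodromy matrices. Uniqueness is classical in two cases. If $p=q=1$ and $H$ is real, then either $W_H$ or $m_H$ determines $H$, by the theorem of de Branges \cite{dB} (see also \cite{Win,Rem,Rom}). If $j=I$, then $W$ has only one Hamiltonian exactly when $W$ and $\det W$ have the same exponential type; this is the theorem of Brodskii and Kisilevskii \cite{Bro}. For general $j$, Arov and Dym \cite{AD07,AD12} parametrized all Hamiltonians of a \emph{strongly regular} monodromy matrix by chains of pairs of inner functions. Their hypothesis excludes, among others, all nonconstant monodromy matrices of zero exponential type, such as those of Sturm--Liouville and higher order equations. Uniqueness within special classes of Hamiltonians is treated in \cite{LSak,ASak}.

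In general there is no uniqueness. For example, two adjacent constant layers $A$ and $B$ can be interchanged if $jA$ and $jB$ commute. To state the continuous form of this operation, let $H_t$, $0\leq t\leq1$, be a family of Hamiltonians whose total integral does not depend on $t$. Put $\Phi(t,x)=\int_0^xH_t$ and
\begin{equation}\label{1.4}
\cA(\Phi)=\iint\|\Phi_t\,j\,\Phi_x-\Phi_x\,j\,\Phi_t\|\,dx\,dt .
\end{equation}
Up to the factor $|\l|^2$, this is the total curvature of the connection $i\l j\,d\Phi$. If it vanishes, then $W_{H_t}$ does not depend on $t$.

In this paper we prove that, in the limit, commutation is the only source of non-uniqueness. Let $H_1,H_2$ be arbitrary Hamiltonians of length $l<\infty$. Attach to each of them the constant layer with integral $TI$, where $T=65n^4l$. Then (Theorem \ref{th5.1})
\begin{equation}\label{1.5}
W_{H_1}=W_{H_2}\iff \inf\cA(\Phi)=0,
\end{equation}
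where the infimum is taken over the Lipschitz families as above that join the two extended Hamiltonians. For real $2\times2$ systems, $\cA$ dominates the area between the graphs of the integrated Hamiltonians, and \eqref{1.5} becomes the theorem of de Branges.

Next we consider singular systems, with $p\neq q$ allowed. We show that every Schur function is the Weyl function of a limit point Hamiltonian that is stable under all perturbations of this function. It follows (Theorem \ref{th5.3}) that a continuous function of a limit point Hamiltonian depends only on $m_H$ if and only if it is unchanged when a commuting component is transferred between adjacent layers.

The proofs have two main parts. For functions that are rational in $e^{i\d\l}$, any two Hamiltonians made of elementary layers have continuations that differ by finitely many transfers. This is not enough, since approximations of $H_1$ and $H_2$ have different Weyl functions. We therefore construct a third Hamiltonian that can be reached along \emph{every} approximating sequence. It is assembled from pieces with degenerate ranges, on which the inverse problem reduces to dimension one or two. The theorem of de Branges is used at this point when $p=q$.

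\section{Preliminaries}
\subsection{Notations}
We write $\bH=\bH_+\oplus\bH_-$, $j=P_+-P_-$ and $[u,v]=(ju,v)$. The words positive, negative and neutral, when applied to vectors or subspaces, and the symbol $[\perp]$ refer to this form. The symbols $\perp$, $\oplus$ and $|u|$ refer to the Hilbert product. The blocks of an operator $A$ are $A_{++},A_{+-},A_{-+},A_{--}$, and $uv^*=(\cdot,v)u$.

A \emph{Hamiltonian} is a measurable function $H$ as in \eqref{1.3}. It is \emph{regular} if its length $\ell(H)=l$ is finite, and \emph{singular} otherwise. A nonnegative function with another trace is identified with the Hamiltonian obtained from it by a change of variable. Put $\Phi_H(x)=\int_0^{\min(x,l)}H$. Convergence of Hamiltonians means locally uniform convergence of the functions $\Phi_H$. All Hamiltonians form a compact metrizable space.

We write $H*K$ for a regular $H$ followed by $K$. For $A\geq0$, the \emph{layer} $\lay A$ is the constant Hamiltonian with integral $A$. A finite concatenation of layers is a \emph{step Hamiltonian}.

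Let $Y_H(x,\l)$ be the fundamental solution of \eqref{1.3} with $Y_H(0,\l)=I$. For regular $H$ put $W_H=Y_H(l,\cdot)$. Then
\[
\|Y_H(x,\l)\|\leq e^{x|\l|},\qquad W_{H*K}=W_KW_H,\qquad W_H'(0)=ij\textstyle\int H .
\]
In particular, $W_H$ determines $\int H$ and $\ell(H)$. Solutions $y,z$ with spectral parameters $\l,\mu$ satisfy
\begin{equation}\label{2.1}
[y(0),z(0)]-[y(x),z(x)]=-i(\l-\bar\mu)\int_0^x(Hy,z).
\end{equation}
The Hilbert space with the norm $\|f\|_H^2=\int(Hf,f)$ is denoted by $L^2_H$.

\subsection{Deformations and transfers}
\begin{definition}
A \emph{deformation} is a Lipschitz function $\Phi(t,x)$ on $[0,1]\times[0,a]$ with Hermitian values, which is nondecreasing in $x$ and satisfies $\Phi(t,0)=0$. It \emph{joins} the Hamiltonians $\Phi_x(0,\cdot)$ and $\Phi_x(1,\cdot)$. Its \emph{curvature} is \eqref{1.4}, and its \emph{drift} is $\cD(\Phi)=\int_0^1\|\Phi_t(t,a)\|\,dt$. It is \emph{closed} if $\cD(\Phi)=0$.

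For regular $H$ and $K$, let $d(H,K)$ be the infimum of $\cA+\cD$ over the deformations joining them. We write $H\approx K$ if $d(H,K)=0$.
\end{definition}

\begin{proposition}\label{pr2.2}
Let $\ell(H),\ell(K)\leq l<\infty$. Then:

1) $d$ is a pseudometric, and $d(H,K)\leq(2l+1)\sup\|\Phi_H-\Phi_K\|$;

2) $\|W_H(\l)-W_K(\l)\|\leq(|\l|+|\l|^2)\,e^{|\l|(l+n\,d(H,K))}\,d(H,K)$;

3) $H\approx K$ implies $X*H*X'\approx X*K*X'$ for all regular $X,X'$.
\end{proposition}
\begin{proof}
1) Two parametrizations $\Phi_H\circ\theta_0$ and $\Phi_H\circ\theta_1$ of one Hamiltonian are joined by the closed deformation $\Phi_H((1-t)\theta_0+t\theta_1)$. Its partial derivatives are linearly dependent a.e., so its curvature is zero. Hence deformations can be composed, which gives the triangle inequality. For the estimate take $\Phi=(1-t)\Phi_H+t\Phi_K$.

2) Let $Y_x=i\l j\Phi_xY$ and $Y(t,0)=I$. If $\Phi$ is smooth in $t$, then
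\[
\bigl(Y^{-1}Y_t-i\l Y^{-1}j\Phi_tY\bigr)_x=\l^2Y^{-1}j(\Phi_tj\Phi_x-\Phi_xj\Phi_t)Y .
\]
Integrate in $x$, multiply by $Y(t,a)$ on the left, and integrate in $t$. All intermediate lengths are at most $l+n\cD$, so
\[
\|W_H-W_K\|\leq(|\l|\cD+|\l|^2\cA)e^{|\l|(l+n\cD)}.
\]
For Lipschitz $\Phi$ this follows by mollification in $t$, since the gradients converge in $L^2$.

3) Attaching $X$ and $X'$ to a deformation preserves $\cD$ and increases $\cA$ by at most $2\ell(X')\cD$.
\end{proof}

Thus $Y_H$ depends continuously on $H$, the relation $\approx$ survives passage to regular limits, and $H\approx K$ implies $W_H=W_K$.

\begin{definition}
A \emph{transfer} is a replacement of two adjacent layers, possibly of length zero,
\[
\lay A*\lay B\longrightarrow\lay{A+C}*\lay{B-C},
\]
where $A+C\geq0$, $B-C\geq0$, and $jC$ commutes with $jA$ and $jB$. We write $X\sim X'$ if the step Hamiltonians $X$ and $X'$ differ by finitely many transfers.
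\end{definition}

Replacing $C$ by $tC$ gives a closed deformation of zero curvature. Therefore $X\sim X'$ implies $X\approx X'$. Commuting adjacent layers can be merged, split and interchanged by transfers.

\subsection{Weyl functions}
Let $\cS$ be the Schur class of contractive holomorphic functions $s(\l):\bH_+\to\bH_-$ in $\bC_+$. It is compact under locally uniform convergence. For $\l\in\bC_+$ let $L_s(\l)$ be the graph of $s(\l)$, and put $L_s(\bar\l)=L_s(\l)^{[\perp]}$. Recall that the graphs of contractions are exactly the nonnegative subspaces of dimension $p$.

\begin{definition}
A function $s\in\cS$ is a \emph{Weyl function} of $H$, written $H\prec s$, if $Y_H(x,\l)L_s(\l)$ is nonnegative for all $x$ and all $\l\in\bC_+$. If $H$ is regular, the \emph{remainder} $s/H\in\cS$ is then defined by $L_{s/H}=W_HL_s$.
\end{definition}

The relation $\prec$ is closed under limits, and the remainder depends continuously on $H$ and $s$. By \eqref{2.1}, $H*K\prec s$ if and only if $H\prec s$ and $K\prec s/H$. A regular $H$ has exactly one Weyl function $m_H$ with remainder $0$; its graph is $W_H^{-1}\bH_+$. By compactness, every singular Hamiltonian also has a Weyl function.

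Let $H\prec s$. By \eqref{2.1} with $\mu=\bar\l$, the subspaces $Y_H(x,\l)L_s(\l)$ are nonpositive for $\l\in\bC_-$. Hence in both half-planes
\begin{equation}\label{2.2}
\|Y_H(\cdot,\l)v\|_H^2\leq\frac{|v|^2}{2|\im\l|},\qquad v\in L_s(\l).
\end{equation}

The numbers $N_\pm$ do not depend on $\l\in\bC_\pm$ \cite{KR,Mog}. We say that a singular $H$ is \emph{limit point} if $N_+=p$ or $N_-=q$, and we denote the space of such Hamiltonians by $\gL$. By \eqref{2.2}, each $H\in\gL$ has only one Weyl function, again denoted by $m_H$. If $H$ and $H_k$ are regular or limit point, then
\begin{equation}\label{2.3}
H_k\to H\quad\Longrightarrow\quad m_{H_k}\to m_H .
\end{equation}

We use two symmetries. A constant $j$-unitary $U$ acts by $H\mapsto(U^{-1})^*HU^{-1}$ and $L_s\mapsto UL_s$. This preserves $\prec$, transfers and convergence. The substitution $(j,\l)\mapsto(-j,-\l)$ preserves \eqref{1.3}, $\cA$ and transfers. It interchanges $(p,N_+)$ with $(q,N_-)$ and replaces $s(\l)$ by $s(-\bar\l)^*$.

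\begin{theorem}[de Branges \cite{dB}; see \cite{Win,Rem}]\label{dB}
Let $p=q=1$, and let $h$ be a singular Hamiltonian with $\tr(jh)=0$. Then $N_+=N_-=1$, and $m_h$ determines $h$ among such Hamiltonians.
\end{theorem}

In a basis in which $J$ is real, the condition $\tr(jh)=0$ says that $h$ is real. By \eqref{1.2}, the boundary form of such an $h$ at infinity vanishes. That is,
\begin{equation}\label{2.4}
\chi,f\in L^2_h,\quad \chi'=ijhf\quad\Longrightarrow\quad\lim_{x\to\infty}[\chi(x),\chi(x)]=0 .
\end{equation}
This implication also holds for $n=1$, $h=1$, since then $\chi,\chi'\in L^2(0,\infty)$.

\section{Decoupled Hamiltonians and step Hamiltonians}
\subsection{Decoupled Hamiltonians}
A Hamiltonian is \emph{decoupled} if it commutes with $j$.

\begin{proposition}\label{pr3.1}
1) Two regular decoupled Hamiltonians $G_1,G_2$ with the same monodromy matrix are joined by a closed deformation of zero curvature.

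2) If $G$ is decoupled and $\ell(G)\leq T<\infty$, then $G*\widehat G\approx\lay{TI}$ for some decoupled $\widehat G$.
\end{proposition}
\begin{proof}
1) Let $l$ be the common length, and let $U_k'=i\l G_kU_k$, $U_k(0)=I$. The diagonal blocks of $U_k$ are those of $Y_{G_k}$ at $\l$ and at $-\l$ respectively. Hence $U_1(l)=U_2(l)$. Let $\cH^2$ be the Hardy space of rows in $\bC_+$, and put
\[
\gM(x,y)=\cH^2U_1(x)\cap\cH^2U_2(y),\qquad 0\leq x,y\leq l .
\]
Since $0\leq G_k\leq I$, we have
\begin{equation}\label{3.1}
e^{i\tau\l}\gM(x,y)\subset\gM(x+\tau,y)\subset\gM(x,y),\qquad\tau\geq0,
\end{equation}
and similarly in $y$. By the Beurling--Lax theorem \cite{Lax}, $\gM(x,y)=\cH^2U(x,y)$ with a square inner function $U(x,y)$, unique up to a constant unitary left factor.

Let $V=U(x+\tau,y)U(x,y)^{-1}$. By \eqref{3.1}, both $V$ and $e^{i\tau\l}V^{-1}$ are inner. Reflection in $\bR$ shows that $V$ is entire and $\|V(\l)\|\leq e^{\tau|\l|}$. The same holds for increments in $y$. Thus $U$ is entire, and we normalize it by
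\[
U(x,y;\l)=I+i\l\Phi(x,y)-\l^2\Psi(x,y)+\dots
\]
Since $\gM j=\gM$, uniqueness gives $jUj=U$.

Now $V=I+i\l A-\l^2B+\dots$ with $0\leq A\leq\tau I$, and $\|B\|=O(\tau^2)$ by Cauchy's estimate. The increments of $\Phi$ and $\Psi$ are $A$ and $A\Phi+B$. Hence $\Phi$ and $\Psi$ are Lipschitz, $\Phi$ is nondecreasing in each variable, and
\[
\Psi_x=\Phi_x\Phi,\qquad\Psi_y=\Phi_y\Phi\quad\text{a.e.}
\]
The equality $\Psi_{xy}=\Psi_{yx}$ of distributions gives $\Phi_x\Phi_y=\Phi_y\Phi_x$. As $\Phi$ commutes with $j$, also $\Phi_xj\Phi_y=\Phi_yj\Phi_x$ a.e.

Finally, $\Phi(x,0)=\Phi_{G_1}(x)$, $\Phi(0,y)=\Phi_{G_2}(y)$, and $\Phi$ is constant on the other two sides of the square. The required deformation is the restriction of $\Phi$ to the broken lines with vertices $(0,0)$, $((1-t)l,tl)$, $(l,l)$.

2) Let $\widehat G$ be the function $I-G(\ell(G)-x)$, $0<x<\ell(G)$, followed by $\lay{(T-\ell(G))I}$. Then $W_{G*\widehat G}=e^{i\l Tj}$, and 1) applies.
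\end{proof}

\begin{lemma}\label{lem3.2}
Let $\ell(K)\leq l<\infty$ and $K\prec s$, where $\|s(\l)\|\leq e^{l|\l|-5l\im\l}$ in $\bC_+$. Then $K$ is decoupled.
\end{lemma}
\begin{proof}
Write $Y=Y_K$. Fix unit vectors $u\in\bH_+$ and $f\in L^2_K$, and put $y_\l=Y(\cdot,\l)(u+s(\l)u)$. The terminal value of $y_\l$ has the form $u_\l+s_1(\l)u_\l$, where $s_1=s/K$. By \eqref{2.1},
\[
(y_\l,y_\mu)_K=\frac{1-(s(\l)u,s(\mu)u)-\bigl((I-s_1(\mu)^*s_1(\l))u_\l,u_\mu\bigr)}{-i(\l-\bar\mu)} .
\]
Both subtracted kernels are nonnegative, the second by the Pick inequality. Hence $e^{i\l t}\mapsto y_\l$ extends to a contraction from $L^2(0,\infty)$ to $L^2_K$. Therefore
\[
(y_\l,f)_K=\int_0^\infty e^{i\l t}\varphi(t)\,dt,\qquad\|\varphi\|_{L^2}\leq1 .
\]
Consider the entire function of exponential type
\[
\psi(\l)=e^{-2il\l}\Bigl((Y(\cdot,\l)u,f)_K-\int_0^{2l}e^{i\l t}\varphi(t)\,dt\Bigr).
\]
It tends to zero on the rays $\arg\l=-\pi/4,-3\pi/4$, because $\|Y\|\leq e^{l|\l|}$. In $\bC_+$ it equals
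\[
\int_{2l}^\infty e^{i\l(t-2l)}\varphi(t)\,dt-e^{-2il\l}(Y(\cdot,\l)s(\l)u,f)_K .
\]
The last term is $O(e^{2l|\l|-3l\im\l})$, so $\psi$ also tends to zero on the rays $\arg\l=\pi/4,3\pi/4$. By the Phragm\'en--Lindel\"of principle, $\psi=0$. Since $f$ is arbitrary, $2\im\l\,\|Y(\cdot,\l)u\|_K^2\leq1$ in $\bC_+$.

By \eqref{2.1}, the subspace $Y(x,\l)\bH_+$ is now nonnegative for all $\l\in\bC$. Thus $\det Y_{++}(x,\cdot)$ has no zeros and equals $e^{c\l}$. For real $\l$,
\[
|e^{c\l}|^2=\det(I+Y_{-+}^*Y_{-+})\geq1 .
\]
This forces $\operatorname{Re}c=0$ and $Y_{-+}=0$. Differentiation at $\l=0$ gives $\int_0^xK_{-+}=0$ for all $x$.
\end{proof}

\subsection{Words and periodic functions}
From now until Section 5 we assume $1\leq p\leq q$. Let $\d>0$ be rational and put $\z=e^{i\d\l}$. For $[v,v]=\pm1$, the \emph{letter} $v$ of step $\d$ is the layer $\lay{A_v}$ with $A_v=\d(jv)(jv)^*$. If $\Pi_v$ is the $j$-orthogonal projection onto $\bC v$, then
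\begin{equation}\label{3.2}
jA_v=\pm\d\Pi_v,\qquad W_{\lay{A_v}}=I+(\z^{\pm1}-1)\Pi_v,\qquad\tr A_v=\d|v|^2\geq\d .
\end{equation}
A \emph{word} $X$ of step $\d$ is a concatenation of finitely many such letters, and $\#X$ is their number. Every nonnegative matrix is a limit of sums of matrices $A_v$ with a common rational step. Hence words are dense among all Hamiltonians.

Put $\beta_H(x)=\|H(x)_{+-}\|$. For a letter,
\[
\int\beta^2=\d\,\frac{|P_+v|^2|P_-v|^2}{|v|^2}\leq\d\min_\pm|P_\pm v|^2=\tfrac12(\tr A_v-\d).
\]
Consequently every word satisfies
\begin{equation}\label{3.3}
2\int\beta_X^2\leq\ell(X)-\d\,\#X .
\end{equation}

We call $s\in\cS$ \emph{periodic of step} $\d$ if $s(\l)=\sigma(\z)$, where $\sigma$ is rational and $\|\sigma(\z)\|<1$ for $|\z|\leq1$. By the maximum principle, it suffices that $s\in\cS$ be rational in $\z$ and that its graph be positive definite for $|\z|=1$. Since $W_X$ is $j$-unitary on $\bR$, the function $m_X$ is periodic for every word $X$. So is $s/X$, if $s$ is periodic of the same step and $X\prec s$.

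A word or a periodic function of step $\d$ also has step $\d/k$ for each integer $k\geq1$. Thus finitely many of them always have a common step. Periodic functions are dense in $\cS$: one has $s(i(1-\z)/\d)\to s(\l)$ as $\d\to0$, and this function of $\z$ is approximated by its Fej\'er means multiplied by constants less than $1$.

\begin{lemma}\label{lem3.3}
Let $s=\sigma(\z)$ be periodic, and let $L^0$ be the graph of $\sigma(0)$. A letter $v$ of the same step satisfies $\lay{A_v}\prec s$ if and only if $v\in L^0\cup(L^0)^{[\perp]}$.
\end{lemma}
\begin{proof}
By \eqref{3.2}, the relation $\lay{A_v}\prec s$ means that
\begin{equation}\label{3.4}
[y,y]\geq\bigl|1-|\z|^{\pm2}\bigr|\,|[y,v]|^2,\qquad y=u+\sigma(\z)u,\quad 0<|\z|<1 .
\end{equation}
By a $j$-unitary transformation we may assume $\sigma(0)=0$, so that $L^0=\bH_+$. Let $\z\to0$ in \eqref{3.4}. For negative $v$ this gives $P_+v=0$. For positive $v$ it gives $|P_+v|\leq1$, that is, $P_-v=0$.

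Conversely, the Schwarz lemma gives $|\sigma(\z)u|\leq|\z||u|$, and hence $[y,y]\geq(1-|\z|^2)|u|^2$. This implies \eqref{3.4} for $v\in\bH_\pm$.
\end{proof}

\begin{proposition}\label{pr3.4}
Let a periodic function $s$ and words $X,R\prec s$ have step $\d$. Then there are words $G,G'$ of step $\d$ such that
\[
X*G\sim R*G',\qquad X*G\prec s,\qquad\#G\leq\#R,\qquad\#G'\leq\#X .
\]
\end{proposition}
\begin{proof}
The statement is trivial if one word is empty or if $X=R$. Let $X$ and $R$ be different single letters $e$ and $f$, and assume as before that $\sigma(0)=0$. After a letter $e\in\bH_+$, the remainder takes the value $\sigma'(0)ee^*$ at $\z=0$. After a letter $f\in\bH_-$, it takes the value $ff^*\sigma'(0)$. Let $\Pi$ be the orthogonal projection onto the span of $e$ and $f$.

Suppose that $e$ and $f$ have the same sign. By Lemma \ref{lem3.3}, each may be followed by the letter in $\ran\Pi$ orthogonal to it. Both resulting words merge into $\lay{\d\Pi}$.

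Suppose that $e\in\bH_+$ and $f\in\bH_-$. Put $\gamma=(\sigma'(0)e,f)$, so that $|\gamma|<1$, and
\[
\wt f=\frac{\bar\gamma e+f}{\sqrt{1-|\gamma|^2}},\qquad\wt e=\frac{e+\gamma f}{\sqrt{1-|\gamma|^2}} .
\]
By Lemma \ref{lem3.3}, $e$ may be followed by $\wt f$, and $f$ by $\wt e$. Since $[\wt e,\wt f]=0$, we have $\Pi_e+\Pi_f=\Pi=\Pi_{\wt e}+\Pi_{\wt f}$. Thus the transfer with $jC=-\d\Pi$ takes $\lay{A_e}*\lay{A_{\wt f}}$ to $\lay{A_f}*\lay{A_{\wt e}}$.

For the general case use induction on $\#X+\#R$. By symmetry we may write $X=X_1*X_2$ with nonempty $X_1,X_2$. The induction hypothesis gives $X_1*G_1\sim R*G_1'$. Applied to $X_2,G_1\prec s/X_1$, it gives $X_2*G\sim G_1*G_2'$. The words $G$ and $G'=G_1'*G_2'$ have the required properties.
\end{proof}

\section{Stable Hamiltonians}
\subsection{Channels}
\begin{definition}
A Hamiltonian $R$ is \emph{stable for} $s\in\cS$ if, for every sequence of periodic functions $s_k\to s$, there are words $R_k\prec s_k$ with $R_k\to R$.
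\end{definition}

Stability implies $R\prec s$ and is preserved by $j$-unitary transformations. The Hamiltonians stable for $s$ form a closed set. Their initial segments are stable, because a letter can be cut at any rational fraction of its length. If a regular $R$ is stable for $s$ and $R'$ is stable for $s/R$, then $R*R'$ is stable for $s$, because $s_k/R_k\to s/R$.

\begin{definition}
A \emph{channel} with direction $w\in\bH_-$, $|w|=1$, is a subspace $E=M\oplus E_0$ of dimension $p+1$, where $M$ is neutral and
\[
E_0=\bC w\ \text{ if }p<q,\qquad E_0=\bC w'\oplus\bC w,\ \ w'\in\bH_+,\ |w'|=1,\ \text{ if }p=q .
\]
A Hamiltonian $H$ \emph{belongs} to the channel if $\ran H(x)\subset jE$ a.e. and, in the case $p=q$, also $\tr(jH(x))=0$ a.e. The channel is \emph{admissible} for $s$ if $M\cap L_\infty=\{0\}$ for some limit $L_\infty=\lim L_s(it_k)$ with $t_k\to+\infty$.
\end{definition}

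Every channel gives an orthogonal decomposition
\begin{equation}\label{4.1}
\bH=M\oplus E_0\oplus jM\oplus Z,\qquad M\oplus jM=P_+M\oplus P_-M,\qquad Z\subset\bH_- .
\end{equation}

For each $w$ there is a channel with direction $w$ that is admissible for all members of a given countable subset of $\cS$. Indeed, fix $E_0$ and an isometry $V:\bH_+\cap E_0^\perp\to\bH_-\cap E_0^\perp$, and let $M$ be the graph of $e^{i\theta}V$. If $M$ meets the graph of a contraction $c$ nontrivially, then $e^{i\theta}$ is an eigenvalue of $V^*P_{E_0^\perp}c$ on $\bH_+\cap E_0^\perp$. So each $s$ excludes only finitely many values of $e^{i\theta}$.

\begin{proposition}\label{pr4.3}
Let a channel with direction $w$ be admissible for $s$. Then exactly one singular Hamiltonian $H\prec s$ belongs to it. This Hamiltonian is stable for $s$, and $(H(x)w,w)>0$ a.e.
\end{proposition}
\begin{proof}
We begin with uniqueness. Let $H$ be such a Hamiltonian.

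(i) A neutral vector in a semidefinite subspace is $j$-orthogonal to that subspace. Hence $L_s(\l)$ and $L_s(\bar\l)$ have the same neutral vectors, and so do $L_\infty$ and $L_\infty^{[\perp]}$. By the maximum principle, a neutral vector of one $L_s(\l)$ lies in all of them, and thus in $L_\infty$. Therefore $M$ meets each of these subspaces trivially. It follows that the orthogonal projection onto $jM$ maps $L_\infty$ and every $L_s(\l)$, $\l\notin\bR$, onto $jM$. In particular, every $u\in jM$ is the projection of a \emph{bounded} sequence $v_k\in L_s(it_k)$.

(ii) Denote by $\eta$ and $u$ the components of a vector $y$ in $E_0$ and $jM$. Since $H\geq0$ vanishes on $M\oplus Z$, we can write
\[
(Hy,y)=\bigl(h(\eta+gu),\eta+gu\bigr)+(\Sigma u,u).
\]
Here $h(x)$ is the compression of $H(x)$ to $E_0$, the functions $g(x):jM\to E_0$ and $\Sigma(x)\geq0$ are measurable, and $\tr(jh)=\tr(jH)$. For a solution of \eqref{1.3},
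\[
u'=0,\qquad\eta'=i\l jh(\eta+gu).
\]
By \eqref{2.2}, $\int_0^\infty(\Sigma u,u)\leq|v_k|^2/(2t_k)\to0$. Thus $\Sigma=0$. Since $\tr H=1$, this gives $h\neq0$ a.e., and so $(Hw,w)\geq\frac12\tr h>0$ a.e.

Suppose that $\int_0^\infty\tr h<\infty$. For $u\in jM$ take a solution $y$ at $\l=i$ with $y(0)\in L_s(i)$ and with component $u$. Then $|\eta'|\leq\|h\|^{1/2}(Hy,y)^{1/2}$ is integrable, so $\eta$ is bounded. Hence $(Hu,u)\leq2(Hy,y)+2(h\eta,\eta)$ is integrable. This makes $\tr H$ integrable, which is impossible. We may therefore take $\int_0^x\tr h$ as the new variable on the half-line. Until the end of the uniqueness proof the normalization is $\tr h=1$.

(iii) If $p<q$, then $h=1$. If $p=q$, then $L_s(\l)\cap E$ contains a vector $v\neq0$ for each $\l\in\bC_+$, by a dimension count. By (i), its component in $E_0$ is not zero. By \eqref{2.2}, this component is the initial value of an $L^2_h$-solution of $\eta'=i\l jh\eta$. So $s$ determines $m_h$, and by Theorem \ref{dB} it determines $h$.

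(iv) Let two Hamiltonians with the required properties correspond to $(h,g)$ and $(h,\wt g)$. Fix $u\in jM$ and put $f=(g-\wt g)u$. This function belongs to $L^2_h$ locally. For $\l\in\bC$ define
\[
\theta_\l'=i\l jh(\theta_\l+f),\quad\theta_\l(0)=0,\qquad\phi_\l=\theta_\l+f .
\]
Let $\l\notin\bR$, and let $v\in L_s(\l)$ have component $u$. The solutions of the two systems with initial value $v$ satisfy $\eta-\wt\eta=\theta_\l$. Thus $\phi_\l=(\eta+gu)-(\wt\eta+\wt gu)$, and \eqref{2.2} gives
\begin{equation}\label{4.2}
\|\phi_\l\|_h^2\leq2|v|^2/|\im\l| .
\end{equation}

The function $\chi_\l=(\phi_\l-\phi_i)/(\l-i)$ is entire in $\l$ and satisfies
\[
\chi_\l'=ijh(\l\chi_\l+\phi_i),\qquad\chi_\l(0)=0 .
\]
For nonreal $\l\neq i$ it belongs to $L^2_h$. Integrating the derivative of $[\chi_\l,\chi_\l]$ and using \eqref{2.4}, we get $\im\l\,\|\chi_\l\|_h^2=-\im(\phi_i,\chi_\l)_h$. Hence
\[
\|\chi_\l\|_h\leq\|\phi_i\|_h/|\im\l| .
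\]
For $a<\infty$, the function $\|\chi_\l\|^{1/2}_{L^2_h(0,a)}$ is subharmonic in $\bC$. Its means over circles of radius $r$ with real centre are $O(r^{-1/2})$. It therefore vanishes on $\bR$, and so $\chi_\l=0$ in $L^2_h$ for all $\l$.

Thus $\phi_\l=\phi_0=f$ in $L^2_h$. Now \eqref{4.2} with $\l=it_k$ and $v=v_k$ gives $\|f\|_h=0$. Hence $hg=h\wt g$, and the two Hamiltonians coincide.

(v) It remains to prove existence and stability. Let $s_k\to s$ be periodic; we may take their steps $\d_k\to0$. Since $\dim E=p+1$, the channel meets every $q$-dimensional subspace nontrivially. By Lemma \ref{lem3.3}, we can choose letters $v\in E$ one after another so as to form a word $R_k\prec s_k$ of length at least $k$. If $p<q$, we take negative letters. If $p=q$, we alternate the signs, so that $|\tr(j\Phi_{R_k})|\leq\d_k$ by \eqref{3.2}. Every limit point of $(R_k)$ is singular, belongs to the channel and has the Weyl function $s$. By uniqueness the whole sequence converges, and its limit does not depend on $(s_k)$.
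\end{proof}

\begin{lemma}\label{lem4.4}
If $H$ belongs to a channel with direction $w$, then $H\geq\frac12ww^*-2n\beta_HI$ a.e.
\end{lemma}
\begin{proof}
Put $\beta=\beta_H$ and $D=P_+HP_++P_-HP_-$, so that $\|H-D\|=\beta$. For $\nu\in M$, the equality $H\nu=0$ gives
\[
|DP_\pm\nu|=|P_\pm HP_\mp\nu|\leq\beta|P_\mp\nu|=\beta|P_\pm\nu| .
\]
Also $DZ=0$. Let $P$ be the orthogonal projection onto $E_0$. By \eqref{4.1}, $\|D(I-P)\|\leq\beta$. Hence $\|H-PDP\|\leq3\beta$ and $\tr PDP\geq1-n\beta$. The operator $PDP$ is a multiple of $P$; for $p=q$ this follows from $\tr(jh)=0$. Therefore $H\geq\frac12(1-n\beta)ww^*-3\beta I$. It remains to note that $3+n/2\leq2n$.
\end{proof}

\subsection{Stable Hamiltonians for regular and singular systems}
\begin{lemma}\label{lem4.5}
Let $\ell(H)=l<\infty$, and let $R$ be regular and stable for $m_H$. Then $\int\beta_R^2\leq l/2$, and there are Hamiltonians $G,G'$ such that
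\begin{equation}\label{4.3}
H*G\approx R*G',\qquad G\text{ is decoupled},\qquad\ell(G)\leq\ell(R),\qquad\ell(G')\leq l .
\end{equation}
\end{lemma}
\begin{proof}
Choose words $X_k\to H$. By \eqref{2.3} and stability, there are words $R_k\prec m_{X_k}$ with $R_k\to R$. Let $\d_k$ be a common step of $X_k$ and $R_k$. Proposition \ref{pr3.4} gives $X_k*G_k\sim R_k*G_k'$ with $G_k\prec m_{X_k}/X_k=0$.

By Lemma \ref{lem3.3}, the first letter of $G_k$ lies in $\bH_+\cup\bH_-$. It leaves the remainder $0$, so the same holds for all the letters. Thus $G_k$ is decoupled and
\[
\ell(G_k)=\d_k\#G_k\leq\d_k\#R_k\leq\ell(R_k).
\]
Since $\ell(X_k)+\ell(G_k)=\ell(R_k)+\ell(G_k')$, formula \eqref{3.3} yields
\[
\ell(G_k')+2\int\beta_{R_k}^2\leq\ell(X_k).
\]
Pass to a subsequence along which $G_k$ and $G_k'$ converge. The assertions follow from Proposition \ref{pr2.2} and the weak lower semicontinuity of the convex functional $\int\beta^2$.
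\end{proof}

\begin{proposition}\label{pr4.6}
Let $W$ be the monodromy matrix of a Hamiltonian of length $l\in(0,\infty)$, and put $T_0=64n^4l$. There is a Hamiltonian $R$ of length $T_0$ such that every $H$ with $W_H=W$ satisfies \eqref{4.3} with both $G$ and $G'$ decoupled.
\end{proposition}
\begin{proof}
The function $s=m_H$ depends only on $W$. By Proposition \ref{pr4.3}, we can build a Hamiltonian $R_k$, stable for $s$, from $qk$ consecutive pieces of length $T_0/(qk)$, each of which belongs to a channel. Let the directions $w$ of these channels run cyclically through an orthonormal basis of $\bH_-$. Then $ww^*$ tends weakly to $P_-/q$ as $k\to\infty$.

Along a subsequence, $R_k\to R$ and $\beta_{R_k}\to\beta$ weakly in $L^2$. The limit $R$ is stable for $s$, and Lemmas \ref{lem4.4} and \ref{lem4.5} give
\[
R(x)\geq\frac1{2q}P_--2n\beta(x)I,\qquad\int_0^{T_0}\beta^2\leq\frac l2 .
\]
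For a negative vector $y$ we have $|y|^2\leq2|P_-y|^2$ and $-[y,y]\leq|P_-y|^2$. Therefore $(Ry,y)\geq-\kappa[y,y]$, where $\kappa=\max\{0,\frac1{2q}-4n\beta\}$. Moreover,
\[
\int_0^{T_0}\kappa\geq\frac{T_0}{2n}-4n\sqrt{T_0l/2}=32\bigl(1-2^{-1/2}\bigr)n^3l\geq5l .
\]
By \eqref{2.1} and Gronwall's inequality,
\begin{equation}\label{4.4}
-[W_R(\l)u,W_R(\l)u]\geq e^{10l\im\l}|u|^2,\qquad u\in\bH_-,\quad\l\in\bC_+ .
\end{equation}

Now let $W_H=W$, and take $G,G'$ from Lemma \ref{lem4.5}. Put $K=R*G'$ and $V=W_K=W_GW$. For $\l\in\bC_+$ and $u\in\bH_-$,
\[
|V_{--}u|^2\geq-[Vu,Vu]\geq-[W_Ru,W_Ru].
\]
Hence $\|V_{--}^{-1}\|\leq e^{-5l\im\l}$ by \eqref{4.4}. Since $G$ is decoupled, $V_{+-}=(W_G)_{++}W_{+-}$, and $(W_G)_{++}$ is contractive in $\bC_+$. So the function $\check s=V_{+-}V_{--}^{-1}$ satisfies
\[
\|\check s(\l)\|\leq e^{l|\l|-5l\im\l}.
\]

Consider the reversed Hamiltonian $K(\ell(K)-x)$ with $-j$ in place of $j$. Its fundamental solution is $Y_K(\ell(K)-x,\l)V(\l)^{-1}$. This operator maps $V\bH_-$, which is the graph of $\check s$, onto the $j$-negative subspace $Y_K(\ell(K)-x,\l)\bH_-$. Thus $\check s$ is a Weyl function of the reversed system. That system begins with the reversal of $G'$, and $\ell(G')\leq l$. Lemma \ref{lem3.2}, which holds for every signature, shows that $G'$ is decoupled.
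\end{proof}

\begin{proposition}\label{pr4.7}
For every $s\in\cS$ there is a limit point Hamiltonian that is stable for $s$.
\end{proposition}
\begin{proof}
For regular $R$ define the operator $Q_R\geq I$ in $\bH_-$ by
\[
(Q_Ru,u)=-[W_R(i)u,W_R(i)u]=|u|^2+2\|Y_R(\cdot,i)u\|_R^2 .
\]
We first prove the following assertion.

(a) There is $c>0$ such that, for all $s\in\cS$ and all unit vectors $w\in\bH_-$, some regular $R$ stable for $s$ satisfies $(Q_R^{-1}w,w)\leq1-c$.

By unitary invariance we may fix $w$. Suppose that (a) with $c=1/k$ fails for $s_k$. We may assume that $s_k\to s$. Take a channel with direction $w$ that is admissible for $s$ and for all $s_k$. Let $R$ and $R_k$ be the corresponding Hamiltonians of Proposition \ref{pr4.3}, restricted to $[0,1]$. Compactness and uniqueness give $R_k\to R$. Hence $(Q_R^{-1}w,w)=1$, that is, $Q_Rw=w$. The solution with initial value $w$ then has norm zero. It is therefore constant, and $R(x)w=0$ a.e. This contradicts Proposition \ref{pr4.3} and proves (a).

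Let $R$ be regular and stable for $s$, and let $0\neq e\in\bH_-$. Choose a $j$-unitary $U$ with $UW_R(i)\bH_-=\bH_-$. The restriction $B$ of $UW_R(i)$ to $\bH_-$ satisfies $B^*B=Q_R$. Apply (a) to the $U$-transform of $s/R$, with $w$ proportional to $(B^*)^{-1}e$. Let $R''$ be the resulting Hamiltonian and $R'$ its $U^{-1}$-transform. Then $R*R'$ is stable for $s$ and $Q_{R*R'}=B^*Q_{R''}B$. Consequently
\[
Q_{R*R'}^{-1}\leq Q_R^{-1},\qquad(Q_{R*R'}^{-1}e,e)\leq(1-c)(Q_R^{-1}e,e).
\]

Start from the empty Hamiltonian and repeat this step, with $e$ running cyclically through a basis of $\bH_-$. The operators $Q^{-1}$ tend to zero. The limit Hamiltonian is therefore singular, and no solution at $\l=i$ with initial value in $\bH_-\setminus\{0\}$ is square integrable. Thus $N_+=p$. As a limit of stable Hamiltonians, it is stable for $s$.
\end{proof}

\section{Inverse problems for canonical systems}
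\subsection{Regular systems}
\begin{theorem}\label{th5.1}
Let $p,q$ be arbitrary, let $H_1,H_2$ be regular Hamiltonians, and let $T\geq65n^4\ell(H_1)$. The following are equivalent:

1) $W_{H_1}=W_{H_2}$;

2) for every $\varepsilon>0$, the Hamiltonians $H_1*\lay{TI}$ and $H_2*\lay{TI}$ are joined by a closed deformation $\Phi$ with
\[
\iint\|\Phi_t\,j\,\Phi_x-\Phi_x\,j\,\Phi_t\|\,dx\,dt<\varepsilon .
\]
\end{theorem}
\begin{proof}
If 2) holds, then $e^{i\l Tj}W_{H_1}=e^{i\l Tj}W_{H_2}$ by Proposition \ref{pr2.2}. This gives 1).

Assume 1). Let $W$ be the common monodromy matrix and $l$ the common length; we may suppose $l>0$. If $pq=0$, every Hamiltonian is decoupled and Proposition \ref{pr3.1} applies. So by symmetry let $1\leq p\leq q$.

Take $R$ and $T_0$ from Proposition \ref{pr4.6}. For $k=1,2$ we have $H_k*G_k\approx R*G_k'$ with decoupled $G_k,G_k'$ and $\ell(G_k)\leq T_0$. By Proposition \ref{pr3.1}, 2),
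\[
H_k*\lay{T_0I}\approx H_k*G_k*\widehat G_k\approx R*G_k'*\widehat G_k .
\]
Both decoupled Hamiltonians $G_k'*\widehat G_k$ have the monodromy matrix $e^{i\l T_0j}WW_R^{-1}$. Proposition \ref{pr3.1}, 1) now gives
\[
H_1*\lay{T_0I}\approx H_2*\lay{T_0I}.
\]

It remains to remove the drift. Let $\Phi$ join these two Hamiltonians, with $\cA+\cD<\varepsilon'\leq l$. Their integrals agree, so $\Phi(0,a)=\Phi(1,a)$. The matrix $B(t)=lI+\Phi(0,a)-\Phi(t,a)$ satisfies $0\leq B(t)\leq2lI$. Extend $\Phi$ by
\[
\Phi(t,a+x)=\Phi(t,a)+xB(t),\qquad0\leq x\leq1,
\]
and then by the fixed layer $\lay{(T-T_0-l)I}$. The result is a closed deformation joining $H_1*\lay{TI}$ and $H_2*\lay{TI}$. Its curvature is at most $(1+2l)\varepsilon'$.
\end{proof}

\begin{remark}\label{rem5.2}
1) Let $p=q=1$, $\xi=\tr\Phi$ and $b=\Phi_{+-}$. The upper right entry of $\Phi_tj\Phi_x-\Phi_xj\Phi_t$ is $\xi_tb_x-\xi_xb_t$. Apply Stokes' formula to the forms $f(\xi)\,b\,d\xi$ with $|f|\leq1$. For a closed deformation joining $H$ and $K$ it gives
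\[
\int|(\Phi_H-\Phi_K)_{+-}|\,dx\leq\cA(\Phi).
\]
So condition 2) forces the off-diagonal entries of $H_1$ and $H_2$ to agree. If $\tr(jH_k)=0$, this means $H_1=H_2$. Thus Theorem \ref{th5.1} contains the uniqueness theorem of de Branges for regular systems. It does not give a new proof of that theorem, since Theorem \ref{dB} was used.

2) For $pq=0$, Proposition \ref{pr3.1} gives zero curvature without an added layer. For $pq\neq0$, we do not assert that the infimum of the curvature is attained, or that the layer can be omitted. The deformations run through complex Hermitian Hamiltonians even if $H_1$ and $H_2$ are real.
\end{remark}

\subsection{Singular systems}
For $H,R\in\gL$ we write $H\leftrightarrow R$ if there are step Hamiltonians $X_k\to H$ and $X_k'\to R$ with $X_k\sim X_k'$.

\begin{theorem}\label{th5.3}
Let $p,q\geq1$ be arbitrary. Then:

1) the map $H\mapsto m_H$ is continuous from $\gL$ onto $\cS$. For every $s\in\cS$ there is $R\in\gL$ with $m_R=s$ such that each sequence $s_k\to s$ in $\cS$ has the form $s_k=m_{R_k}$ with $R_k\to R$ in $\gL$;

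2) $m_{H_1}=m_{H_2}$ if and only if $H_1\leftrightarrow R$ and $H_2\leftrightarrow R$ for some $R\in\gL$;

3) a continuous map $F$ from $\gL$ to a Hausdorff space has the form $F(H)=f(m_H)$ with a continuous $f$ if and only if it is invariant under transfers, that is, $F(X*K)=F(X'*K)$ whenever $X\sim X'$ and $K\in\gL$.
\end{theorem}
\begin{proof}
By symmetry let $p\leq q$. For $s\in\cS$, let $R$ be given by Proposition \ref{pr4.7}.

1) Continuity is \eqref{2.3}, and $m_R=s$. Fix a metric on the compact space of Hamiltonians, and let $\rho(s')$ be the distance from $R$ to the set $\{H:H\prec s'\}$. Since $\prec$ is closed, $\rho$ is lower semicontinuous. By stability, $\rho(s')\to0$ as $s'\to s$ through periodic functions. These are dense, so $\rho(s_k)\to0$ for every sequence $s_k\to s$.

Choose $H_k\prec s_k$ with $H_k\to R$, and truncate $H_k$ to length at most $k$. Continue it by a limit point Hamiltonian whose Weyl function is the remainder. This gives $R_k$.

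2) If $H\leftrightarrow R'$ with $R'\in\gL$, then $m_{X_k}=m_{X_k'}$, and \eqref{2.3} gives $m_H=m_{R'}$.

Conversely, let $m_H=s$ and choose words $X_k\to H$. The periodic functions $m_{X_k}$ tend to $s$. Hence there are words $R_k\prec m_{X_k}$ with $R_k\to R$. By Proposition \ref{pr3.4}, $X_k*G_k\sim R_k*G_k'$. The lengths of $X_k$ and $R_k$ tend to infinity, so the two sides converge to $H$ and $R$. Thus $H\leftrightarrow R$ for every $H\in\gL$ with $m_H=s$.

3) Transfers preserve the monodromy matrix, and hence the Weyl function. This proves necessity. Let $F$ be invariant under transfers. Attach one fixed $K\in\gL$ to the step Hamiltonians in 2). Continuity then gives $F(H)=F(R)$ whenever $m_H=s$. So $F(H)=f(m_H)$, and $f$ is continuous by 1).
\end{proof}

\begin{remark}
1) For $p=q=1$, a transfer does not change the real Hamiltonian $H-\frac12\tr(jH)j$. Thus Theorem \ref{th5.3}, 2) contains the uniqueness statement of Theorem \ref{dB}.

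2) Theorem \ref{th5.1} is analogous to the theorem of Hambly and Lyons \cite{HL}, by which the iterated integrals of a path determine it up to tree-like equivalence. The monodromy matrix retains only the matrix products of these integrals, and this accounts for the commutation relations.

3) Several of the tools have earlier counterparts. Lemma \ref{lem3.3} is a step of the tangential Schur algorithm; see \cite{AlD}. The use of the lattice of inner divisors in the definite case is classical \cite{Bro,AD12}. Periodic approximation was applied to the $2\times2$ inverse problem in \cite{PZ}. The bound for $\int\beta^2$ in Lemma \ref{lem4.5} is an elementary relative of the sum rules in \cite{BD,DEY}. Lemma \ref{lem3.2} is a local uniqueness statement of the kind proved for $2\times2$ systems in \cite{LW}.
\end{remark}

\end{document}
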